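# Surface stress and twinning in large lead clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the lead glue potential, the best known cluster structures are not face-centred cubic (fcc) up to about 18 000 atoms, and fcc polyhedra have been expected to win from there on. We show analytically that this final crossover does not occur unless the surface stress exerts no force on twin planes. For any glue potential that, like this one, is cut off before third neighbours and leaves the bulk bonds unstressed, an equatorial belt of twin planes lowers the energy of the Wulff polyhedron by an amount proportional to $N^{2/3}$ for all large $N$. Single crystals of arbitrary shape are also unstable, under stated conditions on their surfaces. We derive an exact expression for the {111} surface stress and a sufficient condition for it to be positive.

## I. INTRODUCTION

Theories of cluster structure usually end in the same way. Icosahedra and decahedra can have low surface energies, but their strain energy grows with the volume [1,2]. Beyond some size the best cluster should therefore be a piece of the bulk crystal, cut to the Wulff shape [3,4]. The practical question is taken to be where this crossover lies.

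For lead, modelled by the glue potential of Lim, Ong and Ercolessi [5], the answer has risen repeatedly. Lim *et al.* favoured fcc structures from small sizes. Doye and Hendy [6] then located putative global minima for $N\le160$ and found that these do not adopt fcc geometries. Reconstructed icosahedra, first seen in simulations of freezing [7], were shown by Hendy and Doye [8] to beat fcc polyhedra from about 900 to about 18 000 atoms. Truncated octahedra appeared to take over at that point, and the eventual victory of the bulk structure was not questioned. Rigorous work has treated the best infinite lattice for embedded-atom energies [9], and Wulff shapes and polycrystals in models without elastic deformation [10,11].

There is a reason to look again. The potential is so short-ranged that a twin plane costs nothing in the bulk. Its energy then comes from the line where it meets the surface, and along this line the surface stress exerts a net force. Marchenko [12] and Alerhand *et al.* [13] showed that a line force has a negative elastic energy that grows logarithmically with the distance to the next line, and so explained periodic faceting and stress domains. Can the same effect drive twinning throughout a finite fraction of a cluster?

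Here we show that it can. The logarithm is the idea of Refs. [12,13], and cutting and reflecting a body is an old device in isoperimetric problems. Periodic twinning is known in nanowires, where it was explained by growth kinetics [14]. Our contribution is an atomistic construction that converts the logarithm into a gain of order $N^{2/3}$ for a free cluster. Refaceting in Marchenko's manner only replaces one single crystal by another, whereas our construction needs no knowledge of the overall shape and applies to refaceted crystals too. No numerical calculations are used.

## II. METHODS

The energy has the glue form

$$E=\sum_{i<j}\phi(r_{ij})+\sum_iU(n_i),\qquad n_i=\sum_{j\ne i}\rho(r_{ij}).\tag{1}$$

The nearest-neighbour distance $d$ of the fcc crystal is our unit of length, so close-packed layers are $h=\sqrt{2/3}$ apart. The three functions are taken to have locally Lipschitz first derivatives. We use two further properties.

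- **(P1)** $\phi$ and $\rho$ vanish beyond a cutoff $r_c<2h$.
- **(P2)** $\phi'(1)=\phi'(\sqrt2)=0$ and $U'(n_{\rm eq})=0$, where $n_{\rm eq}=12\rho(1)+6\rho(\sqrt2)$.

For lead, $r_c=5.503$ Å and $d\approx3.5$ Å, so $2h\approx5.7$ Å and (P1) holds. The minimum of $U$ is at the bulk value $n=12$, and $\phi$ acts only between nearest neighbours [6,8]. Zero pressure then gives (P2).

Let $e_0$ be the energy per atom of the crystal. For a cluster $X$ of $|X|=N$ atoms, put $R=N^{1/3}$ and

$$\varepsilon_i=\tfrac12\sum_j\phi(r_{ij})+U(n_i)-e_0,\qquad W(X)=\sum_i\varepsilon_i,\qquad w(X)=\frac{W(X)}{N^{2/3}}.\tag{2}$$

Thus $E=e_0N+wN^{2/3}$. Each $\varepsilon_i$ is a function of the vectors $\mathbf y_{ij}$ from atom $i$ to its neighbours.

In every close-packed stacking an atom has twelve neighbours at distance 1, six at $\sqrt2$, and no others closer than $2h$. By (P1) and (P2), both $\varepsilon_i$ and its gradient $\partial\varepsilon_i$ vanish in any such environment.

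**Departure from the lattice.** Let $\Lambda$ be a close-packed stacking of horizontal layers. The main case is the fcc lattice with [111] along $z$. Fix $u_0<\min\{1/10,\,h-r_c/2\}$.

A site is *good* if its Voronoi cell contains exactly one atom and that atom lies within $u_0$ of the site. An atom is *regular* if all sites within distance 4 of it are good. A regular atom displaced by $\mathbf u_i$ from its site has *weight* $m_i=|\mathbf u_i|^2$. Every other atom has weight 1.

Write $m(X)$ for the total weight, and $\bar m_i$ for the weight within distance 3 of atom $i$, including its own. All our configurations have interatomic distances bounded below, so each atom has boundedly many neighbours. Taylor's theorem gives

$$|\varepsilon_i|\le C\bar m_i,\qquad|\partial\varepsilon_i|\le C\bar m_i^{1/2}.\tag{3}$$

For an irregular atom these bounds are trivial. Here and below, $C$ denotes constants that depend only on the potential and on the data $M,\alpha,H$ introduced shortly.

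Now displace the atoms by a field $\mathbf v$ with Lipschitz constant at most $1/10$, and put $\|\mathbf v\|^2=\sum_{r_{ij}<2}|\mathbf v_i-\mathbf v_j|^2$. From Eq. (3) and the Cauchy–Schwarz inequality,

$$|W(X+\mathbf v)-W(X)|\le C\big(m(X)^{1/2}\|\mathbf v\|+\|\mathbf v\|^2\big).\tag{4}$$

If $m(X)=O(R^2)$ and $\|\mathbf v\|=o(R)$, then $w$ changes by $o(1)$. This covers the usual long-range relaxations. The overall compression, a strain of order $1/R$, has $\|\mathbf v\|^2=O(R)$. Strains that fall off inversely with distance from the edges have $\|\mathbf v\|^2=O(R\ln R)$.

**Facets.** A *half-crystal* $H$ is a configuration that lies below a plane with outward normal $\boldsymbol\nu$, is periodic along that plane, and approaches the fcc lattice exponentially with depth. It may be relaxed or reconstructed. Its surface energy and surface stress are sums over one periodic column of area $A$:

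$$\gamma=\frac1A\sum_i\varepsilon_i,\qquad\mathsf f=\frac1A\sum_i\sum_j\frac{\partial\varepsilon_i}{\partial\mathbf y_{ij}}\otimes\mathbf y_{ij}.\tag{5}$$

For a facet that is not horizontal, let $\mathbf t$ be the unit vector pointing straight up its slope. Write the horizontal part of $\mathsf f\mathbf t$ as $\tau\mathbf e$, with $\tau\ge0$ and $|\mathbf e|=1$. When the facet is joined to its mirror image in a twin plane, the line force is $2\tau$.

An inclined, unreconstructed {111} facet has an isotropic stress $f$ and $|\nu_z|=1/3$. For such a facet $\tau=|f|/3$.

**The competing structures.** Let the *equator*, $z=0$, be a layer of $\Lambda$ that divides the atoms equally to within $o(N)$. We call a sequence of clusters with $N\to\infty$ *conventional* if, for fixed $M$, $\alpha>0$ and $H$, the following hold.

- **(C1)** Interatomic distances are at least $1/2$, the diameter is at most $MR$, and $m(X)\le MR^2$.
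- **(C2)** Every horizontal slab of thickness $l$ within $|z|\le\alpha R$ has weight at most $MlR+o(R^2)$, uniformly.
- **(C3)** The cluster has a facet with $\tau>0$ that rises from the equator. Precisely, it coincides with a translate of $H$, in register with $\Lambda$, over a strip of width $2\alpha R$ and height $0\le z\le\alpha R$, out to a distance from the facet plane that tends to infinity with $N$.

We use the same word for sequences obtained from these by rigid motions, by relaxations with $\|\mathbf v\|=o(R)$, or by adding, removing or moving $o(R^2)$ atoms while keeping distances bounded below. These operations change $w$ by $o(1)$, so the derivations need only treat (C1)–(C3).

Conditions (C1) and (C2) say that the surface disturbs the lattice by a bounded amount per unit area. Apart from the one facet, the surface may be curved, stepped, microfaceted, reconstructed or disordered.

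## III. GLOBAL MINIMA FOR LARGE $N$

Our two main results hold for every potential satisfying (P1) and (P2).

**Result 1.** *For each conventional sequence there is a $\Delta>0$, fixed by the potential, $M$, $\alpha$ and $H$, with the following property. For every sufficiently large member $X$ there is a twinned cluster $Y$ with $N/2\le|Y|\le2N$ and*

$$w(Y)\le w(X)-\Delta.\tag{6}$$

*Consequently, there is no size beyond which the global minima form a conventional sequence.*

For the second result, take any finite set of facets with cubic symmetry and surface energies $\gamma_j>0$. Let $V$ be the volume of the Wulff polyhedron $P=\{\mathbf y:\mathbf y\cdot\boldsymbol\nu_j\le\gamma_j\text{ for all }j\}$. Its surface coefficient is $w_P=3(V/2)^{1/3}$, the lowest of any crystal shape made from these facets [3].

**Result 2.** *If a facet of $P$ with $\tau>0$ crosses the equator, there are $\Delta>0$ and $N_0$ such that, for every $N\ge N_0$,*

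$$E_{\min}(N)\le e_0N+(w_P-\Delta)N^{2/3}.\tag{7}$$

*The bound is achieved by clusters with a number of parallel twin planes proportional to $N^{1/3}$, occupying a fixed fraction of the volume.*

For {111} and {100} facets the geometric condition is $\gamma_{100}/\gamma_{111}>\sqrt3/2$. To see this, note that the point $(\sqrt3\gamma_{111}/4)(1,1,-2)$ lies on the equator and in the $(11\bar1)$ face plane. It is interior to that face exactly when the inequality holds. The ratio is close to 1 for lead [5], so in this case Result 2 needs only $f\ne0$.

We build the twinned clusters in three steps, derive the two results, and then relate $f$ to the potential.

**Step 1: a mirror joint.** Let $\Pi$ be a layer of $\Lambda$, and let $m(\Pi)$ be the weight within distance 6 of it. Keep the atoms lying at least $h/2$ above $\Pi$. Of those closer to $\Pi$ than $h/2$, move the regular ones onto their sites and delete the rest. Discard everything below, and add the mirror image of the part above $\Pi$. Interatomic distances remain at least $1/2$.

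Only atoms within distance 3 of $\Pi$ change their energy. Consider such an atom, on or above $\Pi$.

- Suppose all atoms within distance 3 of it were regular. Its new neighbourhood is then a complete close-packed one, hexagonal if the atom is on $\Pi$. Each displacement is zero, an old displacement, or the mirror image of an old one.
- Otherwise $\bar m_i\ge1$.

In both cases Eq. (3) still holds with the old $\bar m_i$. The mirror-symmetric cluster therefore has

$$W=2\sum_{i\ {\rm above}\ \Pi}\varepsilon_i(X)+O\big(m(\Pi)\big).\tag{8}$$

The same construction applies to the part below $\Pi$. No term proportional to the area of the joint appears, and this is where the short cutoff matters.

**Step 2: folding a belt.** Fix a large integer $L$ and a small $\eta<\alpha/2$. The limit $N\to\infty$ is taken with both fixed, and $C$ depends on neither.

Choose layers $\Pi_0,\dots,\Pi_K$, spaced $L$ layers apart, with $\Pi_0$ at a height between $Lh$ and $2Lh$, and $\Pi_K$ within $Lh$ of the height $\eta R$. Then $K=\eta R/(Lh)+O(1)$. There are $L$ choices for $\Pi_0$, and each atom contributes to $m(\Pi)$ for boundedly many layers. By (C2) and averaging, one choice has

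$$\sum_km(\Pi_k)\le\frac CL\big(M\eta R^2+o(R^2)\big)\le CKR.\tag{9}$$

Replace each slab between consecutive planes by three slabs: the original, its mirror image in its top face, and the original again. Lift everything above it by $2Lh$ to make room.

The top of the last copy fits the next slab exactly as it did in $X$. The other $2K$ interfaces are mirror joints, which we make as in Step 1. They are twin planes.

Let $W_{\rm belt}$ and $\beta N$ be the excess energy and the number of atoms of $X$ between $\Pi_0$ and $\Pi_K$. By (C1), $\beta\le C\eta$. By Eqs. (8) and (9), the folded cluster $Y_0$ satisfies

$$W(Y_0)\le W(X)+2W_{\rm belt}+CKR,\qquad|Y_0|=(1+2\beta)N+O(R^2).\tag{10}$$

**Step 3: relaxing the joints.** At every joint the facet of (C3) meets its mirror image along a horizontal line. Consider one side of a joint, regarded as a piece of $H$ next to $\Pi_k$. Let $x$ be the coordinate along the line, $s$ the coordinate along $\mathbf t$, and $p\ge0$ the depth below the facet. The distance from the line is $r=(s^2+p^2)^{1/2}$, and the height above $\Pi_k$ is $st_z-p\nu_z$, with $t_z>0$.

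Let $\psi(r)$ be a smoothed version of $\max\{0,\ln[Lh/(4+4r)]\}$. We take it constant near $r=0$ and zero for $r\ge Lh/4$, with

$$\psi(0)\ge\ln L-C,\qquad|\psi'|\le\frac C{1+r},\qquad|\psi''|\le\frac C{(1+r)^2}.\tag{11}$$

Let $\chi(x)$ be a cutoff that varies smoothly on the scale $R$, equals 1 for $|x|\le\alpha R/2$, and vanishes for $|x|\ge3\alpha R/4$. Put $J=\int\chi\,dx\ge\alpha R$. Displace the atoms on both sides of the joint by

$$\boldsymbol\xi=\pm\,\delta\,\chi(x)\,\psi(r)\,\mathbf e.\tag{12}$$

The upper sign applies if the material forming the joint lay above $\Pi_k$ in $X$, and the lower sign if it lay below.

Because $\mathbf e$ is horizontal, $\boldsymbol\xi$ respects the mirror symmetry. Its Lipschitz constant is at most $C\delta$, and the fields at different joints do not interact. For large $R$, the second-order remainder in the energy is at most

$$C\delta^2R\int_0^{L}\frac{r\,dr}{(1+r)^2}\le C\delta^2R\ln L.\tag{13}$$

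The first-order change is $\sum_i\sum_j(\partial\varepsilon_i/\partial\mathbf y_{ij})\cdot(\boldsymbol\xi_j-\boldsymbol\xi_i)$. By Eq. (3) and Step 1, $|\partial\varepsilon_i|\le Ce^{-p_i/C}$ in this region, both in $H$ and in $Y_0$. We make three replacements, each with error $O(\delta R)$ uniformly in $L$ once $R$ is large.

1. We give every atom its environment in $H$, and replace the side above (below) $\Pi_k$ by the region $s>0$ ($s<0$). Only atoms with $|s|\le C(1+p)$ are affected. Their number, weighted by $e^{-p/C}$, is $O(R)$.

2. We replace the difference of $\chi\psi$ across a bond by $\chi(x_i)\,\partial_s\psi(|s_i|)\,\mathbf t\cdot\mathbf y_{ij}$. By Eq. (11) the error per bond is at most $C(1+p)/(1+|s|)^2$, which sums against $e^{-p/C}$ to $O(R)$. The variation of $\chi$ adds only $O(L\ln L)$ in total.

3. We sum over periodic columns using Eq. (5), and replace the sum of columns by an integral. The error per unit length is bounded by $C\int|\psi''|\,ds\le C$.

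For a side lying above $\Pi_k$, what remains is

$$\delta\,(\mathbf e\cdot\mathsf f\mathbf t)\,J\int_0^\infty\psi'(s)\,ds=-\delta\tau J\psi(0).\tag{14}$$

For a side lying below, both the integral and $\boldsymbol\xi$ change sign, so the result is the same. The two sides of a joint contribute equally. Each joint therefore changes the energy by at most

$$-2\delta\tau\alpha R\ln L+C\delta^2R\ln L+CR.$$

Fix $\delta$ so small that the second term is at most half the magnitude of the first. Adding the $2K$ joints to Eq. (10), the displaced cluster $Y$ has

$$W(Y)\le W(X)+2W_{\rm belt}-KR\,(2\delta\tau\alpha\ln L-C).$$

Now fix $L$ so large that the bracket is positive. Since $K=\eta R/(Lh)+O(1)$,

$$W(Y)\le W(X)+2W_{\rm belt}-g\,\eta R^2\tag{15}$$

for large $R$, where $g>0$ **does not depend on $\eta$**.

The gain is thus linear in the thickness of the belt. It remains to show that the cost of elongating the cluster is only quadratic.

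**Derivation of Result 1.** Put $w'=w(X)-\Delta$, with $0<\Delta\le1$ to be chosen. By Eq. (3) and (C1), $|w'|\le C$.

Let $W_-$ and $W_+$ be the excess energies of the parts of $X$ below $\Pi_0$ and above $\Pi_K$. Double each part by Step 1. Condition (C2) gives $m(\Pi_0),m(\Pi_K)=o(R^2)$. The doubled clusters therefore have excess energies $2W_\mp+o(R^2)$, and sizes $N+o(N)$ and $(1-2\beta)N+o(N)$ respectively.

If either of them has $w\le w'$, it satisfies Eq. (6). Otherwise

$$2W_-\ge w'R^2-o(R^2),\qquad2W_+\ge w'(1-2\beta)^{2/3}R^2-o(R^2).\tag{16}$$

Substitute $W_{\rm belt}=W(X)-W_--W_+$ into Eq. (15) and use Eq. (16):

$$\frac{W(Y)-w'|Y|^{2/3}}{R^2}\le3\Delta+w'\Big[2-(1-2\beta)^{2/3}-(1+2\beta)^{2/3}\Big]-g\eta+o(1).\tag{17}$$

The terms linear in $\beta$ cancel in the bracket, so the middle term is at most $C\eta^2$. Choose $\eta$ so small that $C\eta^2\le g\eta/2$ and $\beta\le1/5$, and take $\Delta=\min\{1,g\eta/8\}$. The right side is then negative for large $N$, which gives Eq. (6).

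Finally, suppose that the global minima were conventional beyond some size. Their values of $w$ would be bounded. Choose a subsequence along which $w$ tends to its lower limit $w_*$. Equation (6) then supplies arbitrarily large clusters with $w\le w_*-\Delta/2$, which is impossible. This completes the derivation.

If $w$ has a limit along the global minima, as fits in powers of $N^{1/3}$ presuppose, the same argument shows that no infinite subsequence of them is conventional.

**Derivation of Result 2.** Enlarge $P$ and fill it with the fcc lattice. Arrange the part nearest to each facet as in that facet's half-crystal, and omit skin atoms within a fixed distance of the edges. The mismatch between neighbouring parts decays exponentially away from the edges. These clusters are therefore conventional, with $W=w_PN^{2/3}+O(R)$.

In $P$ itself, consider the belt $0\le z\le l$, with volume $V_l$, top area $A_l$ and lateral facet areas $A_j^{(l)}$. The divergence theorem for the field $\mathbf y$ gives

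$$\sum_j\gamma_jA_j^{(l)}=3V_l-lA_l=2V_l+O(l^2).\tag{18}$$

The corresponding sum for the whole of $P$ is $3V$. Hence

$$\frac{W_{\rm belt}}{W(X)}=\frac23\beta+O(\eta^2)+o(1).$$

Since $(1+2\beta)^{2/3}=1+4\beta/3+O(\eta^2)$, Eq. (15) becomes

$$W(Y)\le w_P|Y|^{2/3}+\big(C\eta^2-g\eta+o(1)\big)R^2.$$

For a small fixed $\eta$, the coefficient of $R^2$ is negative.

The enlargement factor is continuous, so $|Y|$ can be brought to within $O(N^{2/3})$ below any prescribed large $N$. The remaining atoms can form a separate compact crystal, whose excess energy is $O(N^{4/9})$. This proves Eq. (7).

**The {111} surface stress.** We now trace $f$ back to the three functions in Eq. (1). Consider the unreconstructed half-crystal in equilibrium. Number its layers $k=1,2,\dots$ from the surface, and let $h_k$ be the gap below layer $k$.

Across this gap an atom has three neighbours at $r_k=(1/3+h_k^2)^{1/2}$ and three at $r_k'=(4/3+h_k^2)^{1/2}$. We assume that the relaxation brings no further pairs within range, and that $\phi'(r_k')=0$. Define

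$$D_k=3\big[\rho(r_k)+\rho(r_k')-\rho(1)-\rho(\sqrt2)\big],\qquad D_0=-3\big[\rho(1)+\rho(\sqrt2)\big]<0,$$

so that $n_k-n_{\rm eq}=D_{k-1}+D_k$. Also put

$$q_k=-U'(n_k),\qquad Q_k=q_k+q_{k+1},\qquad a_k=-\frac{\rho'(r_k)}{r_k},\qquad b_k=-\frac{\rho'(r_k')}{r_k'}.$$

Equilibrium with respect to $h_k$ requires

$$\frac{\phi'(r_k)}{r_k}+Q_k(a_k+b_k)=0.\tag{19}$$

Dilate the layers in their planes by a factor $1+\epsilon$. To first order, the bonds within layer $k$ add $-6\rho'(1)q_k\epsilon$ to the energy of a column. The bonds across gap $k$ add

$$\big[\phi'(r_k)/r_k+Q_ka_k+4Q_kb_k\big]\epsilon=3Q_kb_k\epsilon,$$

by Eq. (19). A column has area $\sqrt3/2$, so the total is $\sqrt3f\epsilon$. Hence

$$f=\sqrt3\Big[-2\rho'(1)\sum_kq_k+\sum_kb_kQ_k\Big].\tag{20}$$

The remaining components of $\mathsf f$ vanish by Eq. (19) and the threefold symmetry.

To fix the sign, suppose that the functions have their usual shapes over the range sampled by the surface:

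- $\rho$ is non-increasing, and $a+b>0$ for all gaps in this range;
- $\phi'(r)$ has the sign of $r-1$;
- $0<U'(n)/(n-n_{\rm eq})\le\Gamma$ for $n\ne n_{\rm eq}$.

By Eq. (19), $Q_k$ then has the sign of $D_k$. Let $\kappa>0$ be such that $Q_kD_k\ge\kappa D_k^2$ for all $k\ge1$, and put $\mu_k=b_kQ_k/D_k$.

**Result 3.** *The gaps are alternately contracted and expanded, starting with a contraction, and $|D_k|\le|D_{k-1}|/(1+\kappa/\Gamma)$. The stress $f$ is strictly positive if*

$$\mu_{k+1}<(1+\kappa/\Gamma)\,\mu_k\qquad\text{for all odd }k.\tag{21}$$

To derive this, sum by parts:

$$\sum_{k\ge j}Q_kD_k=q_jD_j+\sum_{k>j}q_k(D_{k-1}+D_k).\tag{22}$$

Every term on the left is non-negative, and every term of the last sum is non-positive. Hence $q_jD_j\ge\kappa D_j^2$.

No $D_j$ can vanish. If one did, Eq. (22) would make all later $D_k$ and $Q_k$ vanish. Then $q_{j+1}=0$ and $q_j=0$, so $D_{j-1}=0$. Repeating this would give $D_0=0$, which is false.

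Now $q_j=-\Gamma_j(D_{j-1}+D_j)$ with $0<\Gamma_j\le\Gamma$. Combining this with $q_jD_j\ge\kappa D_j^2$ gives $-D_{j-1}/D_j\ge1+\kappa/\Gamma$, which is the first assertion.

It follows that $\sum_kq_k=Q_1+Q_3+\dots>0$. The second sum in Eq. (20) is $\sum_k\mu_kD_k$, and Eq. (21) makes each consecutive odd–even pair of its terms positive. Thus $f>0$.

For harmonic relaxation $\mu_k$ is constant, so Eq. (21) holds automatically whenever $\rho'(\sqrt2)<0$. It can fail only through anharmonicity.

The margin can be gauged from the elastic constants. In the harmonic limit, with bulk values of $a$ and $b$,

$$\kappa=\frac{\phi''(1)}{3(a+b)^2},\qquad\Gamma=U'',\qquad C_{44}=\frac{\phi''(1)}{\sqrt2},\qquad C_{12}-C_{44}=16\sqrt2\,U''(a+b)^2.$$

Therefore $\kappa/\Gamma=32C_{44}/[3(C_{12}-C_{44})]$. The measured constants of lead, $C_{12}\approx45$ GPa and $C_{44}\approx19$ GPa [15], give $1+\kappa/\Gamma\approx9$. The surface contraction of the simulated clusters [5,6] also indicates a tensile stress. These last observations are evidence rather than proof, since we have not evaluated Eq. (20) with the fitted functions.

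## IV. CONCLUSIONS

Earlier work on the lead glue potential found non-fcc structures over finite ranges of size [6–8]. We have shown that, provided its {111} surface stress is not exactly zero, the non-fcc behaviour has no upper limit among the structures usually considered. Truncated octahedra, cuboctahedra and all other polyhedra bounded by unreconstructed {111} and {100} facets lose by an amount proportional to $N^{2/3}$ at every sufficiently large size. So does the singly twinned Wulff particle, which has the same surface coefficient [16]. Icosahedra and decahedra lose because of their strain energy [1,2]. By Result 1, changing the shape or reconstructing the surface cannot rescue a single crystal that satisfies (C1)–(C3).

The limits of these statements should be clear. We have not identified the global minima, and we have not improved the energies tabulated for $N\le160$. The size $N_0$ is not estimated. Our bound on the twin spacing is exponential in $1/\tau^2$, so fcc polyhedra may well be best over a long interval above 18 000 atoms. Result 1 does not cover a single crystal with no stressed periodic facet at its equator, or one whose surface relaxation violates (C1) or (C2). For the fitted lead functions, $f\ne0$ remains an input, which Eq. (20) reduces to a one-dimensional calculation.

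Doye and Hendy traced the unusual small clusters partly to the position of the cutoff [6,17]. The cutoff proves decisive at the opposite extreme too, because it makes twin planes free. The effect does not disappear abruptly if they acquire a small cost. A correction that changes cluster energies by at most $\lambda$ per atom cannot cancel an advantage of $\Delta N^{2/3}/2$ until $N$ reaches $(\Delta/4\lambda)^3$. A potential intended to predict the approach to the bulk should therefore be fitted to the twin energy and the surface stress, as well as to the surface energies.
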